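# Critical trees with height dependent weight: universality and condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider critical Bienaymé-Galton-Watson trees of size $N$, reweighted by a function $f$ of the height with $f(h+1)/f(h)\to e^{-\mu}$. Without further assumptions on the offspring law, we determine the local limit for every real $\mu$ except one explicit value $\mu_c$. The limit has a single spine for $\mu\le0$, infinitely many spines for $0<\mu<\mu_c$, and a vertex of infinite degree for $\mu>\mu_c$. In particular, power-like weights never alter the local limit. For $\mu>0$ and finite variance, with a tail condition above $\mu_c$, we also obtain the free energy, the height, the width and the limiting profile. All of them register the transition at $\mu_c$.

## 1 Introduction

A critical Bienaymé-Galton-Watson (BGW) tree conditioned on large size converges locally to Kesten's single spine tree [11], whatever the offspring law [2, 8]. Vertices of infinite degree, known as condensation, appear in such limits only for non-generic weights, which are not equivalent to a critical law [2, 8, 9]. This theory relies on the weight of a tree being a product over its vertices.

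A weight depending on the height destroys the product structure. Durhuus and Ünel studied such weights for uniform planar trees, that is, for the geometric offspring law. In [6] they showed that a factor $h^\alpha$ leaves the local limit unchanged. In [7] they found that a factor $e^{-\mu h}$ gives a single spine for $\mu\le0$, and for $\mu>0$ the multi-spine tree of Abraham, Bouaziz and Delmas [1]. Addario-Berry, Corsini, Maitra and Ünel [3] treated size dependent $\mu$ in the same model, found the asymptotic height, and conjectured a law of large numbers for the width. These works use the explicit generating function for planar trees of bounded height. The concluding section of [6] asks what happens for other offspring laws.

We answer this question for every critical offspring law, and for all weights with $f(h+1)/f(h)\to e^{-\mu}$. If the offspring variable $\xi$ has variance $\sigma^2$, the answer is governed by

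$$\mu_c=\frac{\sigma^2b^2}{8},\qquad b=\sup\{c\ge0:\mathbb E\,e^{c\sqrt\xi}<\infty\}.$$

Our main result, Theorem 4.6, shows that the picture of [6, 7] is universal for $\mu\le0$ and persists for $0<\mu<\mu_c$. Beyond $\mu_c$ it fails, and the critical tree condenses. This third phase is absent for the geometric law, where $\mu_c=\infty$. For laws with a power tail it covers all $\mu>0$.

Theorem 3.5 gives the global counterpart. On the scales $N^{1/3}$ for height and $N^{2/3}$ for generation size, the profile converges to an arc of a squared sine. The arc starts at zero for $\mu\le\mu_c$, and at a positive level for $\mu>\mu_c$. For constant $\mu$ this proves the width conjecture [3, Conjecture 1.10] and identifies its constant.

Several ideas are borrowed. Deducing convergence from lower bounds of total mass one follows [6]. Ratio limits by exchange of patterns go back to Kesten [10]. The competition between Gaussian behaviour and a large jump is that found by Nagaev for sums [13], see also [5], and our path estimates are of Mogulskii's type [12]. The link between multi-spine limits and space-time harmonic functions appears, for explicit laws, in [1, 14].

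Section 2 fixes notation. Section 3 treats the partition functions and the global shape, and section 4 the local limit. Section 5 comments on the results and on what remains open. An eigenvalue problem needed in section 4 is analysed in the appendix.

## 2 Preliminaries

Let $p=(p_k)_{k\ge0}$ be the law of $\xi$, with $\mathbb E\xi=1$ and $p_1<1$. Define $b$ and $\mu_c$ as above, with $\mu_c=0$ if $b=0$. Let $d$ be the greatest common divisor of the support of $p$.

Trees are rooted and planar, and the degree of a vertex is its number of children. For a tree or forest $F$, we denote by $|F|$ the number of edges, by $h$ the height, by $Y_r$ the size of generation $r$, and by $B_r$ the part of height at most $r$. Adding a root edge gives the convention of [6]. The law of a forest of $z$ independent BGW trees is $\mathbb P_z$, and $\mathbb P=\mathbb P_1$. Positive constants $c,C$ may change from line to line.

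Let $f:\mathbb N_0\to(0,\infty)$ satisfy

$$f(h+1)/f(h)\to\lambda^{-1},\qquad \lambda=e^\mu,\quad\mu\in\mathbb R. \tag{2.1}$$

Then, for every $\epsilon>0$ and all $h,r\ge0$,

$$C_\epsilon^{-1}e^{-(\mu+\epsilon)r}\le f(h+r)/f(h)\le C_\epsilon e^{-(\mu-\epsilon)r}. \tag{2.2}$$

For a set $\mathcal E$ of forests put

$$w^z_N(\mathcal E)=\mathbb E_z[f(h);\,|F|=N,\ F\in\mathcal E].$$

Let $Z^z_N$ be the total mass of $w^z_N$, and $Z_N=Z_N^1$. We study the probability measures

$$\nu_N=w_N^1/Z_N$$

as $N\to\infty$ through multiples of $d$.

Convergence refers to the compact space of trees with degrees in $\mathbb N_0\cup\{\infty\}$, with pointwise convergence of degrees [8, section 6]. For a locally finite limit, this is convergence of the law of each $B_r$, as in [6]. If $T_0$ has height $r$ and $R$ vertices at that height, then

$$\nu_N(B_r=T_0)=\mathbb P(B_r=T_0)\,Z_N^{-1}\,\mathbb E_R[f(h+r);\,|F|=N-|T_0|]. \tag{2.3}$$

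Let $G$ be the generating function of $p$. Replacing $p_k$ by $p_kt^k/G(t)$ does not change $\nu_N$. **When $\mu<0$ we make this replacement, with $t<1$ chosen so that the mean becomes $\lambda$.** Thus the mean is always $m=\min(1,\lambda)$.

Two of the limits can be defined at once.

- For $\mu\le0$, *Kesten's tree* has law $\nu^{\rm K}(B_r=T_0)=m^{-r}R\,\mathbb P(B_r=T_0)$.
- For $\mu>0$, choose a finite tree $A$ and a leaf $v$ of $A$, at height $|v|$, with probability $(1-\lambda^{-1})\lambda^{-|v|}\mathbb P(A)/p_0$. These numbers sum to one since $\mathbb EY_n=1$. Give $v$ infinitely many children, carrying independent BGW trees. This is the *condensation tree*, with law $\nu^{\rm cond}$.

We use Kolmogorov's estimates for finite variance [4]: $\mathbb P(h\ge r)\sim2/(\sigma^2r)$ if $m=1$, and $\mathbb P(h\ge r)\ge cm^r$ if $m<1$.

## 3 Partition functions

### 3.1 Ratio limits

**Lemma 3.1.** $Z_N=e^{o(N)}$.

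*Proof.* By (2.2) we may assume $f(h)=\lambda^{-h}$. Then $Z_N\le\sum_{n\le N}(m/\lambda)^n\le N+1$.

Graft a tree with $M$ edges onto the leftmost highest vertex of a tree with $N$ edges. Heights add. The grafting point is recovered as the unique ancestor of the new leftmost highest vertex whose subtree has $M$ edges. Hence $Z_{N+M}\ge Z_NZ_M$, and $\lim Z_N^{1/N}$ exists by Fekete's lemma.

It remains to show that $\mathbb E[s^{|T|}\lambda^{-h}]=\infty$ for $s>1$. If $m=\lambda<1$, this follows from $|T|\ge h$ and Kolmogorov's estimate. If $m=1$, the numbers $X_n=\mathbb E[s^{|T|};h\le n]$ satisfy $X_{n+1}=G(sX_n)\ge sX_n$, so they tend to infinity. As $X_{n+1}\ge p_kX_n^k$ for some $k\ge2$ with $p_k>0$, we get $\lambda^{-n}X_n\to\infty$. ∎

Every large multiple of $d$ is the size of a tree of positive probability. So, for any large $\ell$, there are trees $t_1,t_2$ of height $\ell$ with $|t_2|=|t_1|+d$ and $q_i=\mathbb P(t_i)>0$. To obtain them, attach two trees with sizes differing by $d$ next to the same taller branch.

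A *switch* replaces a fringe subtree (a vertex with all its descendants) equal to $t_1$ by $t_2$, or conversely. Switches preserve the height of the forest and the set of vertices at which a switch is possible.

**Lemma 3.2.** Fix $z$, with $z=1$ if $\mu<0$.

a) For every $M$, $w_N^z(h\le M)=o(Z_N^z)$.

b) If $\mathcal E$ is invariant under switches in forests of large size, then $w^z_{N+d}(\mathcal E)=w_N^z(\mathcal E)+o(Z_N^z)$. In particular, $Z^z_{N+d}/Z^z_N\to1$.

c) If $\mu>0$ and $Z_N\ge e^{-\sqrt N}$ for large $N$, then $Z_{N+d}/Z_N=1+O(N^{-1/5})$.

*Proof.* Let $n_i$ count the fringe copies of $t_i$. Call a forest with $N$ edges *good* if $n_1,n_2\ge c_0N$ and $|n_1q_2/(n_2q_1)-1|\le\epsilon$. We claim that, for a suitable $c_0>0$, the other forests have exponentially small total weight.

In depth-first order, the degrees of a BGW forest form an initial segment of an i.i.d. sequence, and copies of $t_i$ are occurrences of a fixed word. By the bounded differences inequality, the number of occurrences among the first $n$ terms deviates from $q_in$ by more than $\epsilon n$ with probability at most $Ce^{-c\epsilon^2n}$. For $\mu\ge0$ this proves the claim, since $f(h)\le e^{o(N)}$.

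For $\mu<0$ use $f(h)\le e^{o(N)}\sum_{r\le N}m^{-r}Y_r$. The measure $m^{-r}Y_r\,d\mathbb P$ is the law of a path of $r$ vertices with independent size-biased degrees, carrying a BGW forest. That forest has $N+1-r$ vertices. If this number is below $c_1N$, with $c_1$ small, then all but $c_1N$ of the path vertices have degree one, which is exponentially unlikely. Otherwise the preceding estimate applies to the forest, and at most one further copy of $t_1$ or $t_2$ is rooted on the path. The claim follows.

Since $Z_N^z\ge p_0^{z-1}Z_N=e^{o(N)}$, the forests that are not good are negligible. Good forests have height at least $\ell$, which is arbitrary, and a) follows.

Now group forests into classes connected by switches. Within a class, the forests with given $(n_1,n_2)$ have total weight proportional to $\binom{n_1+n_2}{n_1}q_1^{n_1}q_2^{n_2}$. Passing from size $N$ to $N+d$ multiplies this by $n_1q_2/((n_2+1)q_1)$, which is $1+O(\epsilon)$ for good forests. Applying this in both directions gives b). For c), note that $f$ is bounded and take $\epsilon=N^{-1/5}$. ∎

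By b), for every $\epsilon>0$, all large $N$ and all $k\ge-N$,

$$Z_{N+k}\le C_\epsilon e^{\epsilon|k|}Z_N. \tag{3.1}$$

### 3.2 Free energy and limit shape

In this subsection $\mu>0$ and $\sigma^2<\infty$. Put $\kappa=\sqrt{8\mu}/\sigma$, so that $\mu<\mu_c$ means $\kappa<b$. The first lemma shows that a population of size $y$ can be built gradually at cost about $e^{-\kappa\sqrt y}$.

**Lemma 3.3.** Let $\kappa'>\kappa$. For every large $y\in d\mathbb N$ there are $r\le C\sqrt y$ and a set $\mathcal L_y$ of trees of height $r$, each with $Y_r=y$ and at most $Cy^{3/2}$ edges, such that

$$\mathbb P(B_r\in\mathcal L_y)\,f(h')\ge e^{-\kappa'\sqrt y}f(h)\qquad\text{whenever } h\le h'\le h+r.$$

*Proof.* Let $v=\sigma\sqrt{2\mu}$ and $\epsilon>0$. Under $\mathbb P_z$, the variable $Y_L$ is a sum of $z$ independent terms of mean $1$ and variance $L\sigma^2$. By the central limit theorem we can fix $L$ so that, for all large $z$,

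$$\mathbb P_z\Big(vL\le\frac{Y_L-z}{\sqrt z}\le vL+1,\ \max_{k\le L}Y_k\le2z\Big)\ge e^{-(\mu+\epsilon)L}.$$

First reach a fixed large population, then repeat such blocks until the population is at least $y$. Each block increases $\sqrt Y$ by at least $(1-\epsilon)vL/2$, and the final population is $y+O(\sqrt y)$. By the local limit theorem, one more generation gives exactly $y$ with probability at least $c/\sqrt y$.

At most $(2+O(\epsilon))\sqrt y/v$ generations are used, and we retain the most likely number $r$. Each generation costs $e^{-\mu-\epsilon}$ in probability, and the same factor in (2.2). As $4\mu/v=\kappa$, the lemma follows. ∎

Define

$$\vartheta=\arccos\min\big(1,\sqrt{\mu_c/\mu}\big),\qquad I=\int_\vartheta^\pi\sin^2\chi\,d\chi,\qquad\omega=\Big(\frac{\sigma^2\mu I}2\Big)^{1/3},\qquad h_*=\frac{\pi-\vartheta}\omega .$$

On $\mathcal K=\{\varphi\in C[0,1]:\varphi\ge0,\ \varphi(1)=0\}$ consider

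$$\mathcal J(\varphi)=b\sqrt{\varphi(0)}+\frac1{2\sigma^2}\int_0^1\dot\varphi^2dt,\qquad\mathcal I(\varphi)=\mathcal J(\varphi)+\mu\int_0^1\frac{dt}\varphi .$$

Here $\infty\cdot0=0$, and $\mathcal J=\infty$ unless $\varphi$ is absolutely continuous. Both functionals are lower semicontinuous with compact level sets.

**Lemma 3.4.** The minimum of $\mathcal I$ is $6\omega^2/\sigma^2$. It is attained only at the curve $\varphi_*$ given by

$$\varphi_*=\frac\omega I\sin^2\chi,\qquad t=\frac1I\int_\vartheta^\chi\sin^2u\,du,\qquad\vartheta\le\chi\le\pi.$$

Along this curve $dt/\varphi_*=d\chi/\omega$, so $\int_0^1dt/\varphi_*=h_*$.

*Proof.* Write $\max\varphi=x^2$ and $\varphi(0)=x^2\sin^2\theta$, with $0\le\theta\le\pi/2$. We have

$$\frac{\dot\varphi^2}{2\sigma^2}+\mu\Big(\frac1\varphi-\frac1{x^2}\Big)\ge\frac\kappa2\,|\dot\varphi|\sqrt{\frac1\varphi-\frac1{x^2}} . \tag{3.2}$$

The path travels from $\varphi(0)$ to $x^2$ and then to $0$. Substituting $\varphi=x^2\sin^2\chi$ gives

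$$\mathcal I(\varphi)\ge\frac\mu{x^2}+xg(\theta),\qquad g(\theta)=b\sin\theta+\kappa\int_\theta^\pi\cos^2\chi\,d\chi.$$

Since $g'(\theta)=\cos\theta\,(b-\kappa\cos\theta)$, the unique minimum of $g$ is $g(\vartheta)=\kappa I$. This also holds for $b=\infty$. The unique optimal $x$ then satisfies $x^2=\omega/I$, and the bound equals $6\omega^2/\sigma^2$.

Equality forces $\varphi$ to rise and then fall, with equality in (3.2). This determines $\varphi$ up to a pause at its maximum. Without a pause we obtain $\varphi_*$, which already takes time $1$. ∎

**Theorem 3.5.** Let $\mu>0$ and $\sigma^2<\infty$. If $\mu>\mu_c$, assume also that $y^{-1/2}\ln p_y\to-b$ as $y\to\infty$ in $d\mathbb N$. Then

$$N^{-1/3}\ln Z_N\to-6\omega^2/\sigma^2 .$$

Moreover, in probability under $\nu_N$,

$$\frac h{N^{1/3}}\to h_*,\qquad\frac{\max_rY_r}{N^{2/3}}\to\frac\omega I,\qquad\frac{Y_{\lfloor sN^{1/3}\rfloor}}{N^{2/3}}\to\frac\omega I\sin^2(\vartheta+\omega s)\quad(0<s<h_*).$$

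*Proof.* Put $n=N+1$. List the degrees $\xi_1,\xi_2,\dots$ in breadth-first order, and set $X_i=\xi_i-1$ and $S_t=1+\sum_{i\le t}X_i$. Then $|T|=N$ means that the random walk $S$ first hits zero at time $n$. With $\tau_0=0$ and $\tau_{k+1}=\tau_k+S_{\tau_k}$, we have $Y_k=S_{\tau_k}$ and

$$h+1=\sum_{k=0}^h\frac{\tau_{k+1}-\tau_k}{S_{\tau_k}} . \tag{3.3}$$

When $S=O(n^{2/3})$, this is a Riemann sum of mesh $o(n)$.

*Upper bound.* Let $X_i''=X_i\mathbf 1\{X_i>n^{1/3}\}$ and $X_i'=X_i-X_i''$. Define $\varphi_n$ by linear interpolation of

$$n^{2/3}\varphi_n(t/n)=S_t+\sum_{t<i\le n}X_i''.$$

Its increments are $n^{-2/3}X_i'$, and $\varphi_n\in\mathcal K$ when $|T|=N$.

Finite variance gives $\mathbb EX'=o(n^{-1/3})$. Hence, for real $u$, and for $c=0$ or $0<c<b$, Taylor expansion and dominated convergence give

$$\mathbb E\exp\big(un^{-1/3}X'+c\sqrt{X''}\big)\le1+\big(\tfrac12\sigma^2u^2+o(1)\big)n^{-2/3}.$$

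For $c>0$ we used that $\mathbb E[e^{c\sqrt X};X>n^{1/3}]$ decays faster than any power of $n$. Since $n^{1/3}\sqrt{\varphi_n(0)}\le1+\sum\sqrt{X_i''}$, every step function $u$ satisfies

$$\mathbb E\exp\Big(n^{1/3}\Big[\int u\,d\varphi_n+c\sqrt{\varphi_n(0)}\Big]\Big)\le\exp\Big(n^{1/3}\Big[\frac{\sigma^2}2\int u^2dt+o(1)\Big]\Big).$$

The supremum over $u$ and $c$ of $\int u\,d\varphi+c\sqrt{\varphi(0)}-\frac{\sigma^2}2\int u^2$ is $\mathcal J(\varphi)$. Chebyshev's inequality therefore gives the large deviation upper bound, with speed $n^{1/3}$ and rate $\mathcal J$, on small neighbourhoods of each $\varphi\in\mathcal K$.

By Doob's inequality, an oscillation larger than $\eta$ within time $\delta$ has probability at most $\exp(-n^{1/3}(c\eta^2/\delta+o(1)))$. So $\varphi_n$ is exponentially tight on $\{|T|=N\}$.

If $\|\varphi_n-\varphi\|_\infty\le\eta$, then $S_t\le n^{2/3}(\varphi(t/n)+\eta)$, and (3.3) gives

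$$h\ge n^{1/3}\Big(\int_0^1\frac{dt}{\varphi+\eta}-o(1)\Big). \tag{3.4}$$

Using (2.2) and covering compact sets by finitely many neighbourhoods, we obtain for closed $\mathcal C\subset\mathcal K$

$$\limsup n^{-1/3}\ln w^1_N(\varphi_n\in\mathcal C)\le-\inf_{\mathcal C}\mathcal I. \tag{3.5}$$

*Lower bound.* Fix a small $\eta>0$. Restrict $\varphi_*$ to the interval between the first and last times at which $\varphi_*\ge\eta$, and rescale this interval to $[0,1]$. Call the resulting smooth positive function $\varphi_\eta$. Choose $y,y'\in d\mathbb N$ within $O(1)$ of $n^{2/3}\varphi_\eta(0)$ and $n^{2/3}\eta$, respectively. We build the walk in three pieces.

The first piece reaches $y$. If $\vartheta>0$ it is a single step, of probability $e^{-(b+o(1))\sqrt y}$. If $\vartheta=0$ it explores a tree in $\mathcal L_y$. It then has $O(\eta^{3/2}n)$ steps and costs $\exp(-O(\sqrt\eta\,n^{1/3}))$, including its effect on $f$.

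The last piece explores a forest of $y'$ trees of height at most $\sqrt{y'}$. By Kolmogorov's estimate this event has probability at least $e^{-C\sqrt{y'}}$. Given the event, the expected size is $O(y'^{3/2})$. By Markov's inequality we may therefore also require $O(\eta^{3/2}n)$ steps.

Fix the most likely lengths of these two pieces, at a polynomial cost. There remain $n'=(1-O(\eta^{3/2}))n$ steps, which must lead from $y$ to $y'$. The necessary congruence modulo $d$ holds because $d$ divides $N$.

Divide these steps into blocks of length asymptotic to $Ln^{2/3}$, with $L$ large. Require the walk to end each block within $n^{1/3}$ of the curve $n^{2/3}\varphi_\eta(t/n')$, and to oscillate by at most $n^{3/5}$ inside the block. By Kolmogorov's maximal inequality, the oscillation condition fails with probability $O(n^{-8/15})$. By the central limit theorem, a block on which the curve has slope $vn^{-1/3}$ succeeds with probability at least

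$$\exp\big(-Lv^2/(2\sigma^2)-C\ln L\big),$$

uniformly for bounded $v$ and admissible starting points. In the last block we require the exact endpoint. This has probability at least $cn^{-1/3}$ by the local limit theorem, which dominates the oscillation error.

The middle piece thus has probability at least

$$\exp\Big(-\frac{n^{4/3}}{n'}\Big[\int\frac{\dot\varphi_\eta^2}{2\sigma^2}+O\Big(\frac{\ln L}L\Big)+o(1)\Big]\Big).$$

By (3.3) it contributes $(1+o(1))n'n^{-2/3}\int dt/\varphi_\eta$ generations. The last piece adds at most $\sqrt{y'}+2$. Letting $n\to\infty$, then $L\to\infty$, then $\eta\to0$ gives $\liminf n^{-1/3}\ln Z_N\ge-\mathcal I(\varphi_*)$. This proves the first assertion.

*Shape.* By (3.5) and Lemma 3.4, $\varphi_n\to\varphi_*$ in $\nu_N$-probability. Near $\varphi_*$, the event $h\ge(h_*+\delta)n^{1/3}$ has rate at least $\mathcal I(\varphi_*)+\mu\delta$, up to an arbitrarily small error. Together with (3.4), this gives $h/n^{1/3}\to h_*$.

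The difference $\varphi_n(t/n)-n^{-2/3}S_t$ is non-negative and non-increasing in $t$. If $\vartheta=0$, it is at most $\varphi_n(0)\to0$. If $\vartheta>0$ and it exceeded a small $\delta$ at time $\delta n$, then (3.3) would make $h/n^{1/3}$ exceed $h_*$ by a fixed amount. Hence $n^{-2/3}S_{\lfloor nt\rfloor}\to\varphi_*(t)$ uniformly on each $[\delta,1]$.

The bound (3.4) also holds separately for the generations before and after time $nt$. The two lower bounds add up to $h_*n^{1/3}$, so both are asymptotically sharp. Thus the number of generations before time $nt$ is $n^{1/3}(\int_0^tdu/\varphi_*+o(1))$. Inverting this relation and using $Y_k=S_{\tau_k}$ gives the profile. The profile and the bound $Y_k\le n^{2/3}\max\varphi_n$ give the width. ∎

## 4 Local limit

Until Theorem 4.6 we assume $\mu>0$. No moment condition is imposed unless stated.

### 4.1 The multi-spine tree

Consider the formal series and the triangular matrix

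$$\psi(u)=\sum_{k\ge1}\mathbb E\binom\xi ku^k,\qquad Q(i,j)=[u^j]\psi(u)^i,$$

with coefficients in $[0,\infty]$. We have $Q(i,i)=1$ and $Q(i,i+1)>0$. Expanding $(1+\psi)^z$ gives

$$\mathbb E_z\binom{Y_1}j=\sum_i\binom ziQ(i,j). \tag{4.1}$$

We look for non-negative solutions of

$$\sum_{j\ge i}Q(i,j)a_j=\lambda a_i\quad(i\ge1),\qquad a_1=1, \tag{4.2}$$

with the convention $\infty\cdot0=0$. The following result is proved in the appendix.

**Proposition 4.1.** Suppose (4.2) has a solution. Then $\mu\le\mu_c$, the solution is positive and unique, and $ia_{i+1}/a_i\to2\mu/\sigma^2$. The increments from $i\ge7$ of the Markov chain with transition probabilities $Q(i,j)a_j/(\lambda a_i)$ have uniformly bounded second moments. As $i\to\infty$ they converge in law to a Poisson variable of mean $\mu$.

Given the solution, put $H_\mu(z)=\sum_{j\ge1}\binom zja_j$. By (4.1), $\mathbb E_zH_\mu(Y_1)=\lambda H_\mu(z)$. Hence

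$$\nu^{\rm ms}(B_r=T_0)=\lambda^{-r}H_\mu(R)\,\mathbb P(B_r=T_0)$$

defines a probability measure on infinite, locally finite trees. Let $J_r$ be the number of vertices at height $r$ with infinitely many descendants.

**Corollary 4.2.** Almost surely under $\nu^{\rm ms}$, we have $J_r\sim\mu r$ and $Y_r\sim\frac12\sigma^2\mu r^2$. In particular, the tree has infinitely many ends and cubic volume growth.

*Proof.* Let $S$ be a set of vertices of $T_0$ at height $r$. Sum over the finite subtrees that the other vertices at that height can carry. This shows that the event that $B_r=T_0$ and those other vertices have finitely many descendants has probability $\lambda^{-r}H_\mu(|S|)\mathbb P(B_r=T_0)$.

By Möbius inversion, the probability that $B_r=T_0$ and that $S$ is exactly the set counted by $J_r$ equals $\lambda^{-r}a_{|S|}\mathbb P(B_r=T_0)$. Summing over $(T_0,S)$ with prescribed numbers of ancestors of $S$ in each generation shows that $(J_r)$ is the chain of Proposition 4.1. The martingale law of large numbers gives $J_r\sim\mu r$.

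Given $Y_r=z$, the probability of $J_r=j$ is proportional to $\binom zja_j$. Consecutive terms have ratio $(1+o(1))\,2\mu(z-j)/(\sigma^2j^2)$ as $j\to\infty$. So $J_r$ lies within a factor $1\pm\epsilon$ of $\sqrt{2\mu z}/\sigma$, except with probability $Ce^{-c\sqrt z}$. Since $Y_r\ge J_r$, the Borel-Cantelli lemma completes the proof. ∎

### 4.2 Bounds for forests

**Lemma 4.3.** For fixed $z$, the ratio $Z^z_N/Z_N$ is bounded. If $b<\infty$, then for every $\epsilon>0$, all large $N$, all $z$ and all $k\ge-N$,

$$Z^z_{N+k}\le C_\epsilon e^{\epsilon(z+|k|)}Z_N.$$

*Proof.* Take $D\ge2$ with $p_D>0$, and put $u=\lceil z/(D-1)\rceil$. Fix a tree whose internal vertices form a path of $u$ vertices of degree $D$. Grafting a forest onto its first $z$ leaves gives

$$Z_{n+uD}\ge(p_D/C)^u\,p_0^D\,Z_n^z,$$

with $C$ depending only on $f$. The first claim follows from (3.1). If $b<\infty$, then $\xi$ has no exponential moment, so $D$ can be chosen with $p_D/C\ge e^{-\epsilon D}$. As $uD\le2z+2D$, the second claim also follows from (3.1). ∎

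The next bound will exclude condensation below $\mu_c$.

**Lemma 4.4.** If $\mu<\mu_c$, there is $c<b$ such that $Z^y_{N-y}\le Ce^{c\sqrt y}Z_N$ for all large $N$ and all $y\le N$ in $d\mathbb N$.

*Proof.* Fix $\kappa<\kappa'<c<b$. By Theorem 3.5, Lemma 3.2 c) applies, so

$$Z_{N+k}\le CZ_N\qquad(0\le k\le N^{1/5}). \tag{4.3}$$

We claim that

$$\Gamma:=\max_{n\ge N}Z_n\le e^{C\ln^5N}Z_N. \tag{4.4}$$

By Theorem 3.5, the maximum is attained at some $n\le2N$. Put $L=\ln^3N$.

In a tree of size $n$ with a vertex of degree $y>L$, replace the first such vertex by a tree of $\mathcal L_y$, and attach its $y$ subtrees at the top. The size increases by an amount between $0$ and $Cy^{3/2}$. The operation can be inverted given $y$ and the position of the vertex. By Lemma 3.3, the trees with a degree above $L$ therefore have total weight at most

$$Cn^3\,\Gamma\sum_{y>L}p_ye^{\kappa'\sqrt y}\le\Gamma/2.$$

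Now let $T$ have all degrees at most $L$, and excess $s=|T|-N\ge2L$. Moving away from the root, we find a vertex whose subtree has more than $s$ edges, while the subtree of each child has at most $s$. One of the latter has at least $s/L-1\ge s/(2L)$ edges. Replace it by a leaf.

After $O(L\ln N)$ repetitions the excess lies in $[0,2L)$, and the height has not increased. Each step is undone by choosing one of at most $2N+1$ leaves and grafting a tree there. Summing over the grafted trees and using (2.2),

$$\Gamma/2\le(CN)^{CL\ln N}\sum_{0\le k<2L}Z_{N+k}.$$

With (4.3), this proves (4.4).

Finally, grafting a forest on top of the trees in $\mathcal L_y$ gives, for large $y$,

$$Z^y_{N-y}\le e^{\kappa'\sqrt y}\sum_{0\le k\le Cy^{3/2}}Z_{N+k}.$$

Use (4.3) if $y\le N^{1/10}$, and (4.4) otherwise. Bounded $y$ are covered by Lemma 4.3. ∎

Call a tree *large* if it has more than $M$ edges, and *small* otherwise. Put $\delta_M=\mathbb P(|T|>M)$. The next lemma shows that, in the presence of a vertex of very high degree, any other specified branch remains finite.

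**Lemma 4.5.** Let $b<\infty$, and fix $z$ and $k$. Let $\mathcal D_{K,M}$ be the event that the first root has degree above $K$, and that one of its first $k$ subtrees or one of the other $z-1$ trees is large. Then

$$\lim_{M\to\infty}\limsup_{K\to\infty}\limsup_{N\to\infty}w_N^z(\mathcal D_{K,M})/Z_N=0.$$

*Proof.* Given $\eta>0$, take $M$ with $(1-\delta_M)^{-1}\le2^{\eta/2}$. Let $\Lambda$ be the number of large trees in a forest of $y$ trees.

Pair each tree with a new small tree. Place the new tree on the right if the old one is small, and on either side if the old one is large. The original forest can be recovered, and the height changes by at most $M$. Hence, for $N-y\le n\le N$,

$$(1-\delta_M)^y\,\mathbb E_y[f(h)2^\Lambda;|F|=n]\le C_M\sum_{j=0}^{My}Z^{2y}_{n+j}\le C_M'2^{\eta y/4}Z_N,$$

by Lemma 4.3. It follows that $w_n^y(\Lambda\ge\eta y)\le C_M'2^{-\eta y/4}Z_N$.

Deleting a first root of degree $D$ leaves $y=D+z-1$ trees, and changes $f(h)$ by a bounded factor. These trees are exchangeable under $w^y_{N-D}$, so

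$$w_N^z(\mathcal D_{K,M})\le C\sum_{D>K}p_D\big(\eta Z^y_{N-D}+C_M'2^{-\eta y/4}Z_N\big).$$

Here $\sum_Dp_DZ^y_{N-D}\le CZ_N^z\le CZ_N$, with constants independent of $\eta$ and $M$. The second part of the sum vanishes as $K\to\infty$, and $\eta$ is arbitrary. ∎

### 4.3 The phase diagram

**Theorem 4.6.** Let $p$ be any critical offspring law with $p_1<1$, and let $f$ satisfy (2.1).

a) If $\mu\le0$, then $\nu_N\to\nu^{\rm K}$, Kesten's tree for the tilt of $p$ with mean $e^\mu$.

b) If $0<\mu<\mu_c$, then (4.2) has a solution and $\nu_N\to\nu^{\rm ms}$.

c) If $\mu>\mu_c$, then $\nu_N\to\nu^{\rm cond}$.

d) If $\mu=\mu_c>0$, every limit point of $(\nu_N)$ is a convex combination of $\nu^{\rm cond}$ and, if it exists, $\nu^{\rm ms}$.

*Proof.* **The case $\mu\le0$.** In (2.3), retain the forests in which all trees but one are small. Lemma 3.2 gives

$$\liminf\nu_N(B_r=T_0)\ge(1-\delta_M)^{R-1}\lambda^{-r}R\,\mathbb P(B_r=T_0).$$

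As $M\to\infty$, the right-hand side tends to $\nu^{\rm K}(B_r=T_0)$. These numbers sum to one for each $r$, which proves a).

**Limit points for $\mu>0$.** Pass to a subsequence along which $\nu_N\to\nu$, and along which the countably many bounded ratios used below converge. Put $H(z)=\lim Z^z_N/Z_N$ and $H(0)=0$. By (2.3) and Lemma 3.2,

$$\nu(B_r=T_0)=\lambda^{-r}H(R)\,\mathbb P(B_r=T_0). \tag{4.5}$$

Define

$$a_j=\lim_{M\to\infty}\lim_Nw^j_N(\text{all $j$ trees are large})/Z_N.$$

The outer limit is monotone, and $a_1=1$. The event here is invariant under switches when $\ell>M$. Decomposing a forest according to its set of large trees, and applying Lemma 3.2, we obtain

$$H(z)=\sum_{j\ge1}\binom zja_j.$$

Decomposing instead according to the first generation gives

$$Z_N^z=\sum_y\mathbb P_z(Y_1=y)\,\mathbb E_y[f(h+1);|F|=N-y]. \tag{4.6}$$

Each term divided by $Z_N$ tends to $\lambda^{-1}\mathbb P_z(Y_1=y)H(y)$. Therefore

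$$\rho(z):=\lim_{K\to\infty}\lim_N\frac{w_N^z(Y_1>K)}{Z_N}=H(z)-\lambda^{-1}\mathbb E_zH(Y_1).$$

By (4.1),

$$\lambda\rho(z)=\sum_{i\ge1}\binom zi\Big(\lambda a_i-\sum_jQ(i,j)a_j\Big). \tag{4.7}$$

**The case $0<\mu<\mu_c$.** With $c$ as in Lemma 4.4, we have $\mathbb E_ze^{c\sqrt{Y_1}}\le(\mathbb Ee^{c\sqrt\xi})^z<\infty$. Dominated convergence in (4.6) gives $\rho=0$. By (4.7), the sequence $a$ solves (4.2). Proposition 4.1 now shows that $H=H_\mu$ for every subsequence, and (4.5) proves b).

**The case $\mu\ge\mu_c$, $\mu>0$.** Here $b<\infty$. In the definition of $\rho(z)$, we may replace $\{Y_1>K\}$ by the event that some root has degree above $K$. By Lemma 4.5, we may further require all other trees to be small, with an error that vanishes as $M\to\infty$. For $K>M$ this leaves $z$ disjoint events. By Lemma 3.2, each has weight

$$(1-\delta_M)^{z-1}w_N^1(Y_1>K)+o(Z_N).$$

Hence $\rho(z)=z\rho(1)$, and (4.7) shows that the equations in (4.2) hold for $i\ge2$. Put

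$$\beta=(\lambda-1)^{-1}\sum_{j\ge2}Q(1,j)a_j,\qquad\text{so that}\qquad\rho(1)=(1-\beta)(1-\lambda^{-1}).$$

In particular, $0\le\beta\le1$. If $\beta=0$, then $a_2=0$, and the equations for $i\ge2$ force $a_j=0$ for all $j\ge2$. If $\beta>0$, then $(1,a_2/\beta,a_3/\beta,\dots)$ solves (4.2), which by Proposition 4.1 requires $\mu=\mu_c$. In either case

$$H(z)=\beta H_\mu(z)+(1-\beta)z,$$

where the first term is absent if $\beta=0$. By (4.5), the restriction of $\nu$ to locally finite trees dominates $\beta\nu^{\rm ms}$.

It remains to identify the rest of $\nu$. Let $T_1,T_2,\dots$ be the subtrees of the root, and fix finite trees $u_1,\dots,u_k$. Replace $T_1,\dots,T_k$ by single vertices and apply Lemma 3.2, with $\ell$ larger than all $|u_i|$. This shows that

$$\lim_{K\to\infty}\lim_N\nu_N(Y_1>K,\ T_i=u_i\text{ for }i\le k)=\gamma_k\prod_{i\le k}\mathbb P(u_i),$$

with $\gamma_k$ independent of the $u_i$. Summing over small $u_i$ and letting $M\to\infty$, Lemma 4.5 gives $\gamma_k=\rho(1)$.

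Now let $A$ be a finite tree with a leaf $v$. Consider the event that the tree agrees with $A$ outside the subtree at $v$, that $v$ has degree above $K$, and that its first $k$ subtrees are $u_1,\dots,u_k$. This event is open and closed. By Lemma 3.2 and the last display, its $\nu$-measure tends, as $K\to\infty$, to

$$\frac{\mathbb P(A)}{p_0}\,\lambda^{-|v|}\rho(1)\prod_{i\le k}\mathbb P(u_i).$$

Thus the restriction of $\nu$ to trees with an infinite degree dominates $(1-\beta)\nu^{\rm cond}$. The two lower bounds have total mass one, so

$$\nu=\beta\nu^{\rm ms}+(1-\beta)\nu^{\rm cond}.$$

This proves d). For $\mu>\mu_c$ we have $\beta=0$ along every subsequence, which proves c). ∎

## 5 Concluding remarks

Taking $f(h)=(h+1)^\alpha$ in Theorem 4.6 a) answers the question of [6] for every critical law and every real $\alpha$. The same conclusion holds for weights such as $\exp(\pm h^\gamma)$ with $\gamma<1$.

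For the geometric law, $\sigma^2=2$, $\mu_c=\infty$ and $a_j=\mu^{j-1}/(j-1)!$. We recover the local limits of [7] and the height $(2\pi^2N/\mu)^{1/3}$ of [3]. The width is asymptotic to $(4\mu N^2/\pi^2)^{1/3}$.

All three phases occur when $p_k=\exp(-(b+o(1))\sqrt k)$ with $0<b<\infty$. Since $I=\pi/2-\vartheta^3/3+O(\vartheta^5)$, the free energy then has a singular term of order $(\mu-\mu_c)^{3/2}$ just above $\mu_c$. For power tails with finite variance, $\vartheta=\pi/2$ for all $\mu>0$. The height is then smaller by the factor $4^{1/3}$ than for a law with the same variance and $\mu_c=\infty$. So the variance alone does not determine the response to a height penalty.

At the single value $\mu=\mu_c>0$ we have not determined the mixture in Theorem 4.6 d), and we expect it to depend on finer properties of $p$ and $f$. We have also not treated non-generic subcritical laws, or couplings that vary with $N$.

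## Appendix

*Proof of Proposition 4.1.* If $a_i=0$, then (4.2) forces all later terms to vanish, and then all earlier ones, contradicting $a_1=1$. So $a$ is positive, and all the numbers $c_x=\mathbb E\binom\xi{x+1}$, $x\ge1$, are finite. We have $c_1=\sigma^2/2$ and $\sum_xc_xa_{x+1}=\lambda-1$. Put

$$\alpha_i=(i-1)!\,c_1^{i-1}a_i,\qquad e_x=\frac{c_x}{x!\,c_1^x},\qquad\text{so that}\qquad e_x\alpha_{x+1}=c_xa_{x+1}\le\lambda. \tag{A.1}$$

For $t>0$ we have $\ln\sum_k\binom zkt^k/k!\sim2\sqrt{tz}$ as $z\to\infty$. The upper bound follows from $\binom zk\le z^k/k!$, and the lower bound from the term $k=\lfloor\sqrt{tz}\rfloor$. Taking expectations at $z=\xi$, we see that $\sum e_xt^x$ has radius of convergence $c_1b^2/4=\mu_c$.

**Step 1: an upper bound.** The matrix $Q^n$ corresponds to the $n$-th iterate of $\psi$, which begins with $u+nc_1u^2$. Hence

$$\lambda^na_i\ge\binom ix(nc_1)^xa_{i+x}.$$

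With $n=x=1$ this gives $\alpha_{i+1}\le\lambda\alpha_i$. With $n=\lceil x/\mu\rceil$, Stirling's formula gives $\limsup_i\alpha_{i+x}/\alpha_i\le C\sqrt x\,\mu^x$. Iterating this for a fixed large $x$, we get

$$\alpha_{i+x}\le C_\epsilon(\mu+\epsilon)^x\alpha_i\qquad(i\ge1,\ x\ge0). \tag{A.2}$$

**Step 2: the jump chain.** For a list $\mathbf x=(x_1,\dots,x_s)$ of positive integers, called *jumps*, put $|\mathbf x|=\sum x_l$ and $W_i(\mathbf x)=\binom is\prod c_{x_l}$. Equation (4.2) reads

$$\sum_{\mathbf x}W_i(\mathbf x)a_{i+|\mathbf x|}=\lambda a_i,$$

where the empty list is included. Let $(U_L)$ be the chain which, from $i$, chooses a non-empty list with probability $W_i(\mathbf x)a_{i+|\mathbf x|}/((\lambda-1)a_i)$ and moves to $i+|\mathbf x|$. This is the chain of the proposition with its holding steps removed. We write $P_i,E_i$ for its law and expectation. Put $\pi_x(i)=ic_xa_{i+x}/a_i$.

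Use $\binom is\binom sk=\binom ik\binom{i-k}{s-k}$ to separate $k$ jumps from the list. Since $W_i$ increases with $i$, the sum over the remaining jumps is bounded by means of (4.2). This gives $E_i\binom sk\le\lambda P_i(s=k)$ for $k\ge1$. Summing over $k$, and separately taking $k=1$ with the size of the jump recorded, we get

$$E_i2^s\le1+\lambda,\qquad E_i\#\{l:x_l=x\}\le\frac\lambda{\lambda-1}\pi_x(i). \tag{A.3}$$

For non-empty lists, $W_i(\mathbf x)\le\frac i{i+x}W_{i+x}(\mathbf x)$. Hence, for every fixed $x$,

$$\frac{a_{U_L+x}}{a_{U_L}}\prod_{l<L}\Big(1+\frac x{U_l}\Big)\quad\text{is a supermartingale.} \tag{A.4}$$

**Step 3: steps are eventually short.** Start at $U_0=1$ and fix $K_0,K\ge1$. Let $\mathcal G_L$ be the event that each step $l<L$ consists of at most $K_0l^{1/10}$ jumps, all of size at most $Kl^{1/10}$. On this event, $U_l\le2K_0Kl^{6/5}$ for $1\le l<L$.

Let $x>KL^{1/10}$ and $L\ge2$. On $\mathcal G_L$ we have $U_{L-1}\le2K_0xL^{11/10}$, and $U_l\le x$ for $l\le cL^{1/12}$. Hence

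$$\prod_{l<L-1}(1+x/U_l)\ge cx\,2^{cL^{1/12}},$$

where the factor $x$ comes from $l=0$. By (A.4),

$$E_1[\pi_x(U_{L-1});\mathcal G_L]\le CL^{11/10}2^{-cL^{1/12}}c_xa_{x+1}.$$

The constants do not depend on $K$, and the bound also holds for $L=1$.

By (A.3), the probability that for some $L$ the event $\mathcal G_L$ holds and step $L$ has a jump above $KL^{1/10}$ is at most $C(K_0)\sum_{x>K}c_xa_{x+1}$. This tends to zero as $K\to\infty$. Also by (A.3), the probability that some step $L$ has more than $K_0L^{1/10}$ jumps tends to zero as $K_0\to\infty$.

Thus $U_{L+1}-U_L=O(L^{1/5})$ almost surely. Since $U_L>L$, the Markov property provides arbitrarily large $i_0$ with $P_{i_0}(\mathcal A)>0$, where

$$\mathcal A=\{U_{L+1}-U_L\le U_L^{1/4}\text{ for all }L\}.$$

**Step 4: a lower bound.** Write the transition probabilities as

$$P_i(U_1=i+y)=\frac{\widetilde Q(i,y)\,\alpha_{i+y}}{(\lambda-1)\alpha_i},\qquad\widetilde Q(i,y)=\sum_{|\mathbf x|=y}\binom is\frac{\prod x_l!\,e_{x_l}}{i(i+1)\cdots(i+y-1)} .$$

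Coefficientwise in $\theta$, the series $\sum_{y\ge0}\widetilde Q(i,y)\theta^y$ is at most $\exp(\sum_xx!\,i^{1-x}e_x\theta^x)$.

Put $\Gamma_t=\max_{x\le t}e_x^{1/x}\ge1$ for $t\ge1$, and fix $0<\mu'<\mu$. Suppose that $0<\theta\le\mu'$ and $\theta\,\Gamma_{i^{1/4}}\le i^{1/8}$. The terms with $2\le x\le i^{1/4}$ in the exponent are then at most $i^{1-5x/8}$. So, if $i$ exceeds a bound depending only on $\mu'$ and $\mu$,

$$\sum_{1\le y\le i^{1/4}}\widetilde Q(i,y)\theta^y\le e^{\theta+O(i^{-1/4})}-1\le\lambda-1.$$

Take $i_0$ beyond this bound as in Step 3, and suppose the condition on $\theta$ holds for $i_0\le i\le n$. Consider $\theta^{U_L}/\alpha_{U_L}$, set to zero after a step violating $\mathcal A$, and stopped when $U_L$ first exceeds $n$. By the last display it is a supermartingale. As $P_{i_0}(\mathcal A)>0$, some $j\in(n,n+n^{1/4}]$ satisfies $\alpha_j\ge c\theta^j$. Using $\alpha_{i+1}\le\lambda\alpha_i$, we find

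$$\alpha_{n+1}\ge c\,\theta^n\big(c\min(1,\theta)\big)^{n^{1/4}}, \tag{A.5}$$

with $c$ independent of $n$ and $\theta$.

First take $\theta=\min(\mu',1/\Gamma_{n^{1/4}})$. Then (A.1) and (A.5) give $\Gamma_n\le C\Gamma_{n^{1/4}}^2$. Iterating, $\ln\Gamma_n=O(\sqrt{\ln n})$.

Consequently $\theta=\mu'$ is admissible for all $n$, once $i_0$ is large enough. Applying (A.5) again and letting $\mu'\uparrow\mu$ yields

$$\liminf_n\alpha_n^{1/n}\ge\mu. \tag{A.6}$$

By (A.1), $\limsup e_x^{1/x}\le1/\mu$. Hence $\mu\le\mu_c$.

**Step 5: uniqueness and asymptotics.** By (A.1),

$$\pi_x(i)\le\lambda i\binom{i+x-1}x^{-1}\frac{\alpha_{i+x}}{\alpha_i\,\alpha_{x+1}} .$$

Apply (A.2) at the larger of the indices $i$ and $x+1$, and (A.6) at the smaller. This bounds the last fraction by $Ce^{\min(i,x)/10}$. The binomial coefficient is at least $i(3/2)^{x-1}$ for $x\le i$, and at least $(x/6)^62^{i-7}$ for $x>i\ge7$. Thus $\sum_xx^4\pi_x(i)\le C$ for $i\ge7$. Since $|\mathbf x|^2\le s^{3/2}(\sum x_l^4)^{1/2}$, the Cauchy-Schwarz inequality and (A.3) give

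$$\sup_{i\ge7}E_i|\mathbf x|^2<\infty.$$

For fixed $y$ we have $\widetilde Q(i,y)\to1/y!$ as $i\to\infty$, and $\widetilde Q(i,1)=1$. By tightness and (A.2), for a suitable $y_0$,

$$\tfrac12\le P_i(|\mathbf x|\le y_0)\le C\alpha_{i+1}/\alpha_i.$$

Hence $P_i(|\mathbf x|=1)\ge c$ for all $i\ge7$.

We now use the following fact. *Consider a strictly increasing chain on $\mathbb Z$ or on a half-line, whose steps have uniformly bounded second moments and equal $1$ with probability at least $c>0$. Then every non-negative harmonic function $g$ is constant.*

To see this, choose $K$ with $\sum_{y>K}\sup_iP_i(\text{step}>y)\le\frac12$. From any $i\le j-K$, the chain visits $[j-K,j]$ with probability at least $\frac12$. It therefore visits $j$ with probability at least $c^K/2$, and so $g(i)\ge\frac12c^K\limsup_{j\to\infty}g(j)$. Applied to $g-\inf g$, this shows that $g(j)\to\inf g$. Bounded convergence along the chain then gives $g\equiv\inf g$.

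If $a'$ is another solution of (4.2), then $a'/a$ is harmonic for $U$. It is therefore constant on $i\ge7$, and hence everywhere by (4.2). Thus $a'=a$.

Finally, the ratios $\alpha_{i+1}/\alpha_i$ are bounded above and below. Let $(A_n)_{n\in\mathbb Z}$ be any limit point of $(\alpha_{i+n}/\alpha_i)_n$ as $i\to\infty$. By tightness of the steps,

$$(\lambda-1)A_n=\sum_{y\ge1}\frac{A_{n+y}}{y!} .$$

So $\mu^{-n}A_n$ is harmonic for the walk whose steps are Poisson of mean $\mu$, conditioned to be positive. By the fact above, $A_n=\mu^n$. Hence $\alpha_{i+1}/\alpha_i\to\mu$, that is, $ia_{i+1}/a_i\to2\mu/\sigma^2$. It also follows that

$$\frac{Q(i,i+y)\,a_{i+y}}{\lambda a_i}\to e^{-\mu}\frac{\mu^y}{y!}\qquad(y\ge0).\qquad∎$$
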